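\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\real}{\mathbb R}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bg}{\bm\gamma}
\newcommand{\dd}{\mathfrak d}
\newcommand{\en}{\mathfrak e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{Multiple Null Data: existence and geometric uniqueness for the characteristic initial value problem with corners}}
\author{Claude}
\date{Autonomous unpublished manuscript}

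\begin{document}
\maketitle

\begin{abstract}
The double null data of Mars and Sánchez-Pérez describe two transverse null hypersurfaces without reference to a spacetime, and determine a vacuum development which is geometrically unique near their intersection. We extend this theory to any number of null hypersurfaces, allowing corners where three or more of them meet. One algebraic condition at the corners completes the definition of the data. In four dimensions we prove that every such data set satisfying the constraints has a vacuum development of class $C^2\cap H^4$ along the whole initial hypersurface, with no further corner conditions. The result is optimal among integer Sobolev classes: there are smooth data with no development of class $H^5$ or $C^4$. In higher dimensions existence holds under a corner condition of finite order. Geometric uniqueness holds in every dimension, along the whole initial hypersurface, and among all $C^2$ metrics.
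\end{abstract}

\section{Introduction}

This paper has two goals. The first is to solve the characteristic Cauchy problem of General Relativity when the initial hypersurface has \emph{corners}, that is, points where three or more null hypersurfaces meet. The second is to prove geometric uniqueness for this problem among all classical solutions and along the whole initial hypersurface. Such corners occur naturally: together with creases and caustics, they are among the stable non-smooth structures of event horizons \cite{GR}.

For two transverse null hypersurfaces the problem is well understood. Following earlier work such as \cite{MzHS}, Rendall \cite{Rendall} proved existence near the intersection. The solution was extended to a neighbourhood of both hypersurfaces by Luk \cite{Luk} and by Cabet, Chruściel and Tagne Wafo \cite{CCW} in four dimensions, and by Rodnianski and Shlapentokh-Rothman \cite{RSR} and Chruściel, Tagne Wafo and Gray \cite{CTG} in all dimensions; see also \cite{Wu}, and \cite{CCM} for the light cone. Mars and Sánchez-Pérez \cite{MS1,MS2,thesis} used the hypersurface data formalism \cite{Mars} to detach the initial data from the spacetime. In \cite{MS2} they defined \emph{double null data} covariantly, showed that their compatibility conditions suffice to embed the data in some spacetime, and proved that isometric data have isometric smooth developments near the intersection. They left open the extension to the whole of the data \cite[Remark 5.6]{MS2}. For linear wave equations, Hörmander's theorem \cite{Hormander} gives finite energy solutions on arbitrary Lipschitz, weakly spacelike Cauchy hypersurfaces. We know of no existence theorem for the Einstein equations which allows corners.

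The difficulty is the following. The transverse derivatives of the metric at a null face are found by integrating along its generators, starting from the edge where it meets another face. If the face has a corner, its generators start from two different edges, and the two resulting solutions need not join smoothly. The metric then has no Taylor expansion at the initial hypersurface, and Rendall's method does not apply.

We introduce \emph{multiple null data}, which consist of null hypersurface data on each face, the conditions of \cite{MS2} on each edge, and a cocycle condition at the corners. We show that nothing else is needed to embed them in a smooth spacetime (Theorem \ref{teo_complete}). For data satisfying the $\Lambda$-vacuum constraints we then prove the following.
\begin{enumerate}
\item In spacetime dimension at most four there is always a development of class $C^2\cap H^4$ containing the whole of the data. In any dimension, developments of finite regularity exist under a corner condition of finite order, and smooth ones exist exactly when this condition holds to infinite order (Theorem \ref{teo_exist}).
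\item In any dimension, $C^2$ developments of isometric data are isometric in a neighbourhood of the whole of the data (Theorem \ref{teo_unique}).
\item There are smooth data on three faces, in four dimensions, with no development of class $H^5$ or $C^4$ (Theorem \ref{teo_sharp}).
\end{enumerate}
For two faces, the first two statements contain the existence and uniqueness theorems of \cite{MS1,MS2} and settle the question left open there, although existence is then essentially the result of \cite{RSR,CTG}. The third shows that a principle established in \cite{MS2}, namely that embeddability and the constraints together give a smooth vacuum development, is special to data without corners.

The existence proof rests on the Bianchi identity, which allows the Einstein equations to be solved to third order at every corner. This is just enough for an $H^4$ estimate. We then remove the error near the corners, solve the resulting smooth problems by Rendall's reduction in a wave gauge with a source \cite{Friedrich}, and pass to the limit. The uniqueness proof avoids wave gauges, which lose derivatives. We compare the two spacetimes by Cartan's development of curves, as in the Cartan--Ambrose--Hicks theorem \cite{CE}, and apply to the difference of their connections an energy identity whose principal part is that of Fournodavlos and Smulevici \cite{FS}.

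Section \ref{sec_prelim} collects what we need about hypersurface data. Multiple null data are defined and embedded in Section \ref{sec_MND}. Section \ref{sec_ricci} studies the Ricci tensor at edges and corners, and Sections \ref{sec_exist} and \ref{sec_unique} prove existence and uniqueness. The example is given in Section \ref{sec_sharp}, using a formal power series constructed in Appendix \ref{app}.

\section*{Notation and conventions}

Spacetimes have dimension $m+1\ge3$. We write $\la\cdot,\cdot\ra$ for scalar products, $pq:=p\otimes_sq=\frac12(p\otimes q+q\otimes p)$ for one-forms $p,q$, and $\ol T:=T-\frac12(\tr T)g$. Thus
\begin{equation}\label{bar}
2\,\ol{pq}(v)=\la p,v\ra q+\la q,v\ra p-\la p,q\ra v .
\end{equation}
We set $R(X,Y,Z,W):=\la R(X,Y)W,Z\ra$, $\lambda:=2\Lambda/(m-1)$ and $E[g]:=\ric[g]-\lambda g$. The contracted Bianchi identity reads $\dv\ol E=0$. All regularity classes are local and hold up to the boundary. A function is \emph{flat} on a set if it vanishes there with all its derivatives.

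A manifold with corners is assumed to have finitely many faces $\mc H_i=\{x_i=0\}$, where the $x_i\ge0$ are smooth and those vanishing at a point have independent differentials there. The \emph{edges} are $\mc S_{ij}:=\mc H_i\cap\mc H_j$, and the \emph{corner set} $\mc C$ consists of the points on three or more faces. Nothing is assumed compact. We put $\rho:=\prod x_i$, $\rho_i:=\rho/x_i$ and $\rho_{ij}:=\rho/(x_ix_j)$. A chart is \emph{adapted} if the $x_i$ of the faces it meets are among its coordinates, and then $\partial_i:=\partial/\partial x_i$.

\section{Preliminaries}\label{sec_prelim}

Hypersurface data $\mc D=\{\mc H,\bg,\bm\ell,\ell^{(2)},\bY\}$ consist of an $m$-manifold, two symmetric tensors $\bg,\bY$, a one-form $\bm\ell$ and a function $\ell^{(2)}$, all smooth, such that
\[
\la(X,a),(Z,b)\ra:=\bg(X,Z)+a\bm\ell(Z)+b\bm\ell(X)+ab\,\ell^{(2)}
\]
is non-degenerate on $V:=T\mc H\oplus\real$ \cite{Mars}. We only consider \emph{null} data, for which $\bg$ is degenerate and positive semidefinite. Then $V$ is Lorentzian, and the generator $n$ is defined by $\bg(n,\cdot)=0$, $\bm\ell(n)=1$. The data are \emph{embedded} in $(\mc M,g)$, with embedding $\Phi$ and transverse vector field (rigging) $\xi$, if $(X,a)\mapsto\Phi_\star X+a\xi$ is an isometry from $V$ to $\Phi^\star T\mc M$ and $\bY=\frac12\Phi^\star\mc L_\xi g$.

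Under this isometry the Levi-Civita connection becomes a metric connection $D$ on $V$ which depends only on the data. Indeed, for tangent $X,Z,W$ the product $\la D_XZ,W\ra$ is given by the Koszul formula for $\bg$, while for $\xi=(0,1)$
\[
\la D_X\xi,Z\ra=(\bY+\tfrac12d\bm\ell)(X,Z),\qquad \la D_X\xi,\xi\ra=\tfrac12X(\ell^{(2)}).
\]
A gauge transformation replaces $\xi$ by $z(\xi+\zeta)$, with $z\neq0$ and $\zeta$ tangent. Hence data modulo gauge are the same as the bundle $V\supset T\mc H$ with its metric and its connection.

Any data are embedded as $\{x=0\}$ in the metric $\bg+2x\bY+2\bm\ell\,dx+\ell^{(2)}dx^2$. Therefore $D_XZ-D_ZX=[X,Z]$, and the curvature $R(X,Y,Z,W)$ of $D$, defined for $X,Y\in T\mc H$ and $Z,W\in V$, satisfies each algebraic identity of a Riemann tensor whose terms are all defined. Let $e_A$ be $m-1$ orthonormal tangent vectors and $n'\in V$ a null vector orthogonal to them with $\mu:=\la n,n'\ra\ne0$. The \emph{constraint tensor} of \cite{MS1}, which is the pullback of the Ricci tensor of any ambient metric, is
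\begin{equation}\label{constraint}
\mc R(X,Y)=\sum_AR(e_A,X,e_A,Y)+\mu^{-1}\big(R(n,X,n',Y)+R(n,Y,n',X)\big).
\end{equation}

Let now $\mc D_1,\mc D_2$ be null data with a common boundary face $\mc S$, transverse to $n_1$ and $n_2$, on which they induce the same metric. Given a negative function $\mu$ on $\mc S$, there is a unique isometry $\Psi:V_1|_{\mc S}\to V_2|_{\mc S}$ which is the identity on $T\mc S$ and satisfies $\la\Psi n_1,n_2\ra=\mu$ \cite[Prop.~4.2]{MS2}. The definition of double null data \cite[Def.~4.6]{MS2} requires the induced metrics, second fundamental forms, torsion one-forms and constraint tensors to agree on $\mc S$. The first three determine the blocks of $D$ in the splitting $V=T\mc S\oplus T\mc S^\perp$. So, once the induced metrics agree, the \emph{compatibility conditions} are
\begin{equation}\label{compat}
\Psi\circ D_X=D_X\circ\Psi,\qquad \mc R_1(X,Y)=\mc R_2(X,Y)\qquad\text{for all }X,Y\in T\mc S .
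\end{equation}

\begin{lema}\label{lema_pair}
Assume \eqref{compat} and identify $V_1$ with $V_2$ along $\mc S$. Then $R_1(X,Y,Z,W)=R_2(Z,W,X,Y)$ on $\mc S$ for $X,Y\in T\mc H_1$ and $Z,W\in T\mc H_2$.
\end{lema}
\begin{proof}
If $Z,W\in T\mc S$, then $R_1(X,Y,Z,W)=R_1(Z,W,X,Y)=R_2(Z,W,X,Y)$, and similarly if $X,Y\in T\mc S$. It remains to consider
\[
\Delta_{AB}:=R_1(n_1,e_A,n_2,e_B)-R_2(n_2,e_B,n_1,e_A),\qquad e_A\in T\mc S .
\]
By the first Bianchi identity, both terms have antisymmetric part $\frac12R(e_A,e_B,n_1,n_2)$. So $\Delta$ is symmetric, and \eqref{constraint} gives $2\Delta_{AB}=\mu(\mc R_1-\mc R_2)(e_A,e_B)=0$.
\end{proof}

We shall also use an elementary extension lemma.

\begin{lema}\label{lema_ext}
In an adapted chart, let smooth functions $f_i^a$, $0\le a\le r_i$, be given on the faces $\mc H_i$, with $\partial_j^bf_i^a=\partial_i^af_j^b$ on $\mc S_{ij}$ for $a\le r_i$, $b\le r_j$. Then there is a smooth $f$ with $\partial_i^af=f_i^a$ on $\mc H_i$. If the $f_i^a$ are flat on the intersection of all the faces, so is $f$.
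\end{lema}
\begin{proof}
Start with $f=0$. If $f$ is correct on $\mc H_i$ for $i<j$, add $\sum_{b\le r_j}\frac{x_j^b}{b!}\big(f_j^b-\partial_j^bf|_{x_j=0}\big)$. This makes $f$ correct on $\mc H_j$, and by hypothesis the added term is $O(x_i^{r_i+1})$ for $i<j$.
\end{proof}

\section{Multiple Null Data}\label{sec_MND}

The data live on the boundary of an $(m+1)$-manifold with corners $\mc N$. This manifold carries no metric and only records how the faces are attached to each other.

\begin{defi}\label{def_MND}
\textbf{Multiple null data} (MND) consist of null data $\mc D_i$ on each face $\mc H_i$ of $\mc N$ and negative smooth functions $\mu_{ij}=\mu_{ji}$ on the edges, such that:
\begin{enumerate}
\item[(a)] $n_i(x_j)>0$ on $\mc S_{ij}$, and every integral curve of $n_i$, followed backwards, reaches an edge;
\item[(b)] $\mc D_i$ and $\mc D_j$ induce the same metric on $\mc S_{ij}$ and satisfy \eqref{compat}, where $\Psi_{ji}:V_i\to V_j$ is the isometry determined by $\mu_{ij}$;
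\item[(c)] $\Psi_{lj}\circ\Psi_{ji}=\Psi_{li}$ on $\mc H_i\cap\mc H_j\cap\mc H_l$.
\end{enumerate}
They satisfy the \textbf{constraints} if $\mc R_i=\lambda\bg_i$ for every $i$.
\end{defi}

Double null data, whose common boundary $\mc S$ is a section of both hypersurfaces, are the case $\mc N=[0,\infty)^2\times\mc S$. By (b) and (c), the $V_i$ glue to one Lorentzian bundle $V$ over $\partial\mc N$. The derivative $D_X$ is unambiguous when $X$ is tangent to a face, and so is $R(X,Y)$ when $X,Y$ are tangent to a common face.

\begin{defi}
Let $(\mc M,g)$ be a manifold with corners with a $C^2$ Lorentzian metric. MND are \textbf{embedded} in it if there is a homeomorphism $\Phi:\partial\mc N\to\partial\mc M$, restricting to diffeomorphisms between faces, which embeds each $\mc D_i$ with a $C^1$ rigging and satisfies $g(\Phi_\star n_i,\Phi_\star n_j)=\mu_{ij}$. We call $(\mc M,g)$ an \textbf{ambient spacetime} if the metric and the riggings are smooth, and a \textbf{development} if $E[g]=0$.
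\end{defi}

In particular, a development contains the whole of the data. For embedded data we identify $\partial\mc N$ with $\partial\mc M$. By uniqueness of the $\Psi_{ji}$, the bundle $V$ is then identified with $T\mc M|_{\partial\mc M}$. We declare the $n_i$ future directed. By (a) and $\mu_{ij}<0$, the gradient of $x_i$ on $\mc H_i$ is a negative multiple of $n_i$, so future timelike vectors point strictly into $\mc M$.

Conditions (b) and (c) are clearly necessary for an ambient spacetime to exist. The next theorem shows that they are sufficient, and generalizes \cite[Theorem 4.15]{MS2}.

\begin{teo}\label{teo_complete}
All multiple null data have an ambient spacetime.
\end{teo}
\begin{proof}
\emph{Step 1: choice of riggings.} We look for a bundle map $\vartheta:T\mc N|_{\partial\mc N}\to V$, smooth on each face, which is the inclusion on each $T\mc H_i$ and satisfies $\la\vartheta v,n_i\ra<0$ when $v(x_i)>0$. Such a map is an isomorphism. Writing $\vartheta_\mu:=\vartheta(\partial_\mu)$ in an adapted chart, we also require
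\begin{equation}\label{torsion}
T_{ij}:=D_i\vartheta_j-D_j\vartheta_i=0\quad\text{on }\mc S_{ij}.
\end{equation}
All candidates agree on the edges, so these conditions are preserved by partitions of unity, and we may work near one point.

The section $\vartheta_i$ is already given on all faces except $\mc H_i$. We extend it to $\mc H_i$ by Lemma \ref{lema_ext}. The sign condition holds near $\mc S_{ij}$, because there $\partial_i$ is a positive multiple of $n_j$ modulo $T\mc S_{ij}$. Where $\mc S_{ij}$ meets a third face, $T_{ij}$ can be computed within that face and vanishes. Hence $T_{ij}=\rho_{ij}t_{ij}$ with $t_{ij}$ smooth. On a triple intersection, say of $\mc H_1,\mc H_2,\mc H_3$,
\[
B:=D_3T_{12}+D_1T_{23}+D_2T_{31}=R(\partial_1,\partial_2)\vartheta_3+R(\partial_2,\partial_3)\vartheta_1+R(\partial_3,\partial_1)\vartheta_2 .
\]
For $W\in T\mc H_3$, Lemma \ref{lema_pair} and the first Bianchi identity on $\mc H_3$ give
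\[
\la B,W\ra=R(\partial_1,\partial_2,W,\partial_3)+R(W,\partial_1,\partial_2,\partial_3)+R(\partial_2,W,\partial_1,\partial_3)=0 .
\]
The same holds for $W\in T\mc H_1$. Thus $B=0$, that is, $t_{12}+t_{23}+t_{31}=0$. By this cocycle relation and Lemma \ref{lema_ext} we can choose, one after another, sections $\zeta_i$ over $\mc H_i$ with $\zeta_i-\zeta_j=t_{ij}$ on $\mc S_{ij}$. Replacing $\vartheta_i$ by $\vartheta_i+\rho_i\zeta_i$ on $\mc H_i$ achieves \eqref{torsion}.

\emph{Step 2: the metric.} In an adapted chart we prescribe on $\mc H_i$
\begin{equation}\label{jets}
g_{\mu\nu}=\la\vartheta_\mu,\vartheta_\nu\ra,\qquad\text{and}\qquad
\partial_ig_{\mu\nu}=\la D_\mu\vartheta_i,\vartheta_\nu\ra+\la\vartheta_\mu,D_\nu\vartheta_i\ra\quad\text{if }\mu,\nu\ne i .
\end{equation}
These equations say that $\mc D_i$ is embedded with rigging $\vartheta^{-1}(0,1)$. We check the hypotheses of Lemma \ref{lema_ext}. On $\mc S_{ij}$ we have $D_\mu\vartheta_i=D_i\vartheta_\mu$ for all $\mu$, using \eqref{torsion} when $\mu=j$. This gives the conditions of first order. Those of second order concern $\mu,\nu\notin\{i,j\}$. Applying $\partial_j$ to the second expression in \eqref{jets} yields
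\[
\la D_\mu D_j\vartheta_i,\vartheta_\nu\ra+R(\partial_j,\partial_\mu,\partial_\nu,\partial_i)+\la D_\mu\vartheta_i,D_\nu\vartheta_j\ra+(\mu\leftrightarrow\nu),
\]
which is symmetric in $i,j$ by \eqref{torsion} and Lemma \ref{lema_pair}. So $g$ exists locally, and globally by a partition of unity. We let $\mc M$ be a neighbourhood of $\partial\mc N$ on which $g$ is Lorentzian.
\end{proof}

\section{The Ricci tensor at edges and corners}\label{sec_ricci}

From now on the data satisfy the constraints. In an ambient spacetime the pullback of $E$ to each face then vanishes, so
\begin{equation}\label{alpha}
E=dx_i\,\alpha_i\quad\text{on }\mc H_i
\end{equation}
for a unique one-form $\alpha_i$ along $\mc H_i$. Our aim is to reduce $\alpha_i$ without changing the data. Adding a tensor $k$ to the metric leaves the data unchanged if, on each $\mc H_i$, both $k$ and the pullback of $\partial_ik$ vanish.

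\begin{lema}\label{lema_edge}
Near a point of $\mc S_{ij}\setminus\mc C$, let $g$ be a smooth metric inducing the data. Put $p=dx_i$, $q=dx_j$ and $c=\la p,q\ra<0$.
\begin{enumerate}
\item On $\mc S_{ij}$ one has $E=a_{ij}\,pq$ for a function $a_{ij}$. Adding $c^{-1}a_{ij}x_ix_j\,pq$ to $g$ makes $E$ vanish on $\mc S_{ij}$.
\item Suppose $E=0$ on $\mc S_{ij}$, and put $\beta=\partial_j\alpha_i$, $\beta'=\partial_i\alpha_j$ there. Then
\begin{equation}\label{edgeBianchi}
c(\beta+\beta')+\la\beta-\beta',q\ra p-\la\beta-\beta',p\ra q=0 .
\end{equation}
Adding $(2c)^{-1}x_ix_j^2\,p(\beta-\beta')$ to $g$ keeps $E=0$ on $\mc S_{ij}$ and makes $\beta=\beta'=0$.
\end{enumerate}
The coefficients may be extended off the edge in any way, and neither correction changes the data.
\end{lema}
\begin{proof}
A quadratic form vanishing on $\ker p$ and $\ker q$ is a multiple of $pq$. To leading order at the edge, a perturbation $k$ changes $E$ by $-\frac12\Box k+\nabla\otimes_s\dv\ol k$, where the coefficients may be treated as constants. By \eqref{bar}, $\ol{p\omega}(p)=0$ for any one-form $\omega$, since $p$ is null, and likewise for $q$. For $k=x_ix_j\,pq$ we get $\dv\ol k=0$, so the change is $-c\,pq$. This proves 1.

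In case 2 we have $\nabla E=q\otimes p\beta+p\otimes q\beta'$ on the edge. The Bianchi identity is $\ol{p\beta}(q)+\ol{q\beta'}(p)=0$, which is \eqref{edgeBianchi}. For $k=x_ix_j^2\,p\omega$ we find $\dv\ol k=x_ix_j\omega'$ with $\omega'=2\ol{p\omega}(q)$. So $E$ changes by
\[
x_j\,p(\omega'-2c\omega)+x_i\,q\omega' ,
\]
and $\beta'-\beta$ changes by $2c\omega$. The stated choice gives $\beta=\beta'$. Equation \eqref{edgeBianchi} for the new metric then gives $\beta=\beta'=0$.
\end{proof}

\begin{defi}
MND satisfying the constraints are \textbf{regular of order} $N\le\infty$ if they have an ambient spacetime in which all derivatives of $E$ of order less than $N$ vanish on $\mc C$.
\end{defi}

The condition is empty when there are no corners. The following observation is the reason why no corner conditions will be needed in four dimensions.

\begin{prop}\label{prop_three}
All MND satisfying the constraints are regular of order $3$.
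\end{prop}
\begin{proof}
Take any ambient spacetime. At a corner, the tensors $dx_idx_j$ belonging to different edges are linearly independent. So $a_{ij}$ vanishes there, and $a_{ij}=\rho_{ij}b_{ij}$ with $b_{ij}$ smooth.

Points on exactly three faces are dense in $\mc C$. Let $o$ be one, on $\mc H_1,\mc H_2,\mc H_3$. Rescaling the $x_i$ by constants, we may assume $\la dx_i,dx_j\ra=-1$ at $o$ for $i\ne j$. The one-form $\omega_1:=dx_2+dx_3-dx_1$ and its cyclic permutations $\omega_2,\omega_3$ are linearly independent. At $o$, the tensor $\nabla E$ is a positive multiple of the cyclic sum of $b_{23}\,dx_1\otimes dx_2dx_3$. By \eqref{bar} the Bianchi identity becomes
\[
b_{23}\,\omega_1+b_{31}\,\omega_2+b_{12}\,\omega_3=0 .
\]
Hence $b_{ij}$ vanishes at the corners, and $a_{ij}$ is divisible by $\rho_{ij}^2$. Extend $c^{-1}a_{ij}$ to a smooth function divisible by $\rho_{ij}^2$. The first correction of Lemma \ref{lema_edge} for $\mc S_{ij}$ then vanishes to second order on the other faces and to third order on the other edges. Adding all these corrections, we obtain an ambient metric with $E=0$ on every edge.

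For this metric $\alpha_i=\rho_i\beta_i$ with $\beta_i$ smooth, and \eqref{edgeBianchi} holds on $\mc S_{ij}$ for the pair $\beta_i,\beta_j$. This equation and its contraction with $dx_j$ give
\[
\beta_i+\beta_j\in\operatorname{span}\{dx_i,dx_j\},\qquad \la\beta_i,dx_j\ra=0\qquad(i\ne j).
\]
At $o$, the first relation implies $\beta_i\in\operatorname{span}\{dx_1,dx_2,dx_3\}$, and the second then gives $\beta_i=c_i\omega_i$. The $dx_3$ component of $\beta_1+\beta_2$ is $c_1+c_2$, which must vanish. Likewise $c_2+c_3=c_3+c_1=0$, so $\beta_i(o)=0$. Thus the restriction of $E$ to each of the three faces vanishes to third order at $o$. Every coordinate derivative of order at most two is tangent to one of them, and the claim follows.
\end{proof}

The second corrections of Lemma \ref{lema_edge} for different edges interfere at a corner. We separate them by angular cutoffs, at the price of finite differentiability. Define
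\[
\dd^{-1}:=1+\sum_{i<j<l}(x_i+x_j+x_l)^{-1},
\]
so that near $\mc C$ the function $\dd$ is comparable to the distance to $\mc C$. Let $\mc O^a$ be the space of tensors, smooth away from $\mc C$, whose derivatives of each order $s$ are locally $O(\dd^{a-s})$. Then $\mc O^a\subset W^{a,\infty}$ for integers $a\ge0$, and $\mc O^\infty$ consists of the smooth tensors flat on $\mc C$. Fix a smooth function $\chi$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,\frac12)$.

\begin{prop}\label{prop_adapted}
Let $(\mc M,\mathring g)$ be an ambient spacetime with $E[\mathring g]\in\mc O^N$, $N\ge3$. There are $k\in\mc O^{N+2}$ and a one-form $w\in\mc O^{N+1}$, both vanishing on $\partial\mc M$, such that $g_0:=\mathring g+k$ induces the same data and
\[
f:=E[g_0]-\nabla^{g_0}\otimes_sw\in\mc O^N\quad\text{vanishes on }\partial\mc M .
\]
If the restrictions of $E[\mathring g]$ to the faces are flat on $\mc C$, then $k,w\in\mc O^\infty$.
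\end{prop}
\begin{proof}
Each of the three steps below prescribes a leading Taylor coefficient, so it can be done in adapted charts and patched with a partition of unity. Functions on an edge or a face are extended independently of the normal coordinates.

The function $\chi_{ij}:=\chi((x_i+x_j)/\dd)$ lies in $\mc O^0$. Away from $\mc C$, it equals $1$ near $\mc S_{ij}$ and vanishes near all faces other than $\mc H_i,\mc H_j$. On its support, projection onto $\mc S_{ij}$ changes $\dd$ by a bounded factor. Multiply the first corrections of Lemma \ref{lema_edge} by $\chi_{ij}$ and add them to the metric. Since $a_{ij}\in\mc O^N$ they lie in $\mc O^{N+2}$, so $E$ remains in $\mc O^N$. Then do the same with the second corrections, which lie in $\mc O^{N+2}$ because $\beta,\beta'\in\mc O^{N-1}$. This defines $g_0$.

For $g_0$, each $\alpha_i\in\mc O^N$ vanishes to second order on the edges of $\mc H_i$. Put $w:=\sum_i\chi(x_i/\dd)\,x_i\alpha_i$. On $\mc H_i$ only the $i$-th term contributes to $\nabla w$, so $f=0$ there by \eqref{alpha}. The last assertion holds because the construction uses only the values of $E$ on the faces.
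\end{proof}

\section{Existence of developments}\label{sec_exist}

Fix an integer $r\ge2$ with $r>m/2$, and assume that the data are regular of order $N=4r-5$. Let $\mathring g,g_0,w,f$ be as in Proposition \ref{prop_adapted}. We look for a metric $g=g_0+h$, with $h=0$ on $\partial\mc M$, solving the reduced equations
\begin{equation}\label{reduced}
E[g]=\nabla^g\otimes_sW,\qquad W_\nu:=g_{\nu\sigma}g^{\alpha\beta}\big(\Gamma[g]-\Gamma[g_0]\big)^\sigma_{\alpha\beta}+w_\nu .
\end{equation}
In any chart they take the form
\begin{equation}\label{wave}
g^{\alpha\beta}\partial_\alpha\partial_\beta h=F(J,h,\partial h)+2f,\qquad J:=(g_0,\partial g_0,\partial^2g_0,w,\partial w),
\end{equation}
where $F$ is smooth and $F(J,0,0)=0$. For $\delta>0$, the \emph{$\delta$-problem} is \eqref{wave} with each of $k,w,f$ multiplied by $1-\chi(\dd/\delta)$. It is still a tensorial equation. Its coefficients are smooth, and its source vanishes on $\partial\mc M$ and near $\mc C$. As $\delta\to0$, $J$ stays bounded in $W^{N,\infty}$ and the source stays bounded in $\mc O^N$. We begin with the behaviour on the boundary.

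\begin{lema}\label{lema_jets}
For each $\delta$ there is a smooth tensor $h^0$ with $h^0=\partial h^0=0$ on $\partial\mc M$ which solves the $\delta$-problem to infinite order on $\partial\mc M$. For $|\alpha|\le2r-1$, the restrictions of $\partial^\alpha h^0$ to the faces are locally bounded in $L^\infty\cap H^1$, uniformly in $\delta$.
\end{lema}
\begin{proof}
Near a compact generator segment of $\mc H_i$ starting on an edge, use coordinates $(x,s,z)$ with $x=x_i$, with $\partial_x$ tangent to the other faces, and with $\partial_s=-\nabla x$ on $\mc H_i$. Put $u_j:=\partial_x^jh|_{x=0}$. Since $h=0$ on all faces, $u_0=0$ and every $u_j$ must vanish on the edges.

On $\mc H_i$ we have $g^{xx}=0$ and $f=0$. So \eqref{wave} restricts to an ordinary differential equation for $u_1$, whose solution is $u_1=0$. Applying $\partial_x^{j-1}$ gives, for $j\ge2$,
\begin{equation}\label{transport}
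\partial_su_j=B_ju_j+G_j,\qquad G_j=-\partial_x^{j-1}f+\tfrac12g^{ab}\partial_a\partial_bu_{j-1}+Q_j .
\end{equation}
Here $a,b$ are tangential indices and $B_j$ is a smooth function of $J$. The term $Q_j$ is a polynomial without constant term in $u_{j-1}$, $\partial u_{j-1}$ and the derivatives of order at most two of the $u_l$ with $l\le j-2$. Its coefficients are smooth functions of $J$ and its first $j-1$ derivatives. In particular $Q_2=0$.

By condition (a) these equations determine the $u_j$. They all vanish in one neighbourhood of $\mc C$, because the source does, and so they are smooth on $\mc H_i$. Along $\mc S_{il}\setminus\mc C$ we have $g^{il}\ne0$, $g^{ii}=O(x_i)$ and $g^{ll}=O(x_l)$. Hence \eqref{wave} has a unique formal solution in powers of $x_i,x_l$ which is divisible by $x_ix_l$: it is determined by induction on the total degree, as in \cite{Rendall}. Its coefficients solve \eqref{transport} formally on both faces, so the jets found on the two faces are compatible. Borel's lemma gives $h^0$.

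For the estimates, suppose $G_j$ is bounded in $W^{q,\infty}$ with $q<N$. On an edge, where $u_j=0$ and $\partial_s$ is transverse, \eqref{transport} expresses the derivatives of $u_j$ up to order $q+1$ through those of $B_j,G_j$ up to order $q$. Differentiating \eqref{transport} and integrating along the generators, we get
\begin{equation}\label{odeest}
\|u_j\|_{W^{q,\infty}}\le C,\qquad |\partial^{q+1}u_j|\le C+C\int|\partial^{q+1}G_j|\,ds .
\end{equation}
We claim that, for $2\le j\le2r-1$,
\begin{equation}\label{claim}
u_j\text{ is bounded in }W^{q_j,\infty}\cap H^{q_j+1},\qquad q_j:=N+3-2j .
\end{equation}

For $j=2$, the source $G_2=-\partial_xf$ is bounded in $W^{N-1,\infty}$, and $|\partial^NG_2|\le C\dd^{-1}$. For each other face $\mc H_l$ through the initial point of the segment, write its intersection with $\mc H_i$ as a graph $s=s_l(z)$. On $\mc H_i$ we have $x_l+x_{l'}\ge c\,(s-\max(s_l,s_{l'})+|s_l-s_{l'}|)$ with $c>0$, whence
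\[
\int\dd^{-1}ds\le C+C\sum_{l<l'}\big|\log|s_l(z)-s_{l'}(z)|\big| .
\]
By transversality $d(s_l-s_{l'})\ne0$, so the right side is square integrable. This proves \eqref{claim} for $j=2$.

For $j\ge3$, both $\partial_x^{j-1}f$ and the coefficients of $Q_j$ are bounded in $W^{N-j+1,\infty}$, and $N-j+1\ge q_j+1$. The space $W^{q_j,\infty}\cap H^{q_j+1}$ is an algebra, so by induction $G_j$ is bounded in it, and \eqref{odeest} gives \eqref{claim}. The lemma follows because $q_j=2(2r-1-j)\ge2r-1-j$.
\end{proof}

We shall solve the equations in thin neighbourhoods of single generators. Given $p\in\mc H_i$, let $\sigma$ be the segment of generator from an edge to a point slightly beyond $p$.

\begin{lema}\label{lema_lens}
Let the data be embedded in $(\mc M,\mathring g)$, with $\mathring g\in C^2$, and let $A>0$. There are coordinates $(t,x,z)$ around $\sigma$, with $x=x_i$, and constants $\kappa,t_1$ with the following properties. For small $\varepsilon$ the set
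\[
\Omega:=\mc M\cap\{\psi\le\varepsilon,\ t\le t_1\},\qquad\psi:=e^{\kappa t}(x+|z|^2),
\]
is a compact neighbourhood of $p$, which shrinks to $\sigma$ as $\varepsilon\to0$. For every metric with $|g-\mathring g|\le Ax$, the forms $dt$ on $\Omega$ and $d\psi$ on $\Omega\cap\{\psi>0\}$ are timelike and positive on future causal vectors.
\end{lema}
\begin{proof}
Choose $z=(z^1,\dots,z^{m-1})$ constant along the generators and zero on $\sigma$, and $t$ with $n_i(t)=1$. Adding a large multiple of $x$ to $t$ makes $dt$ timelike along $\sigma$. Let $t_1$ be the final value of $t$ on $\sigma$. The backward continuation of $\sigma$ leaves $\mc M$ transversally through another face, which gives the assertions about $\Omega$.

Put $\psi_0=x+|z|^2$. Since $\la dx,dx\ra$ and $\la dx,dz\ra$ are $O(x)$, near $\sigma$ we have $\la d\psi_0,d\psi_0\ra\le C\psi_0$ and $\la d\psi_0,dt\ra\le-c<0$. Therefore $e^{-2\kappa t}\la d\psi,d\psi\ra\le(C-2c\kappa)\psi_0$ and $\la d\psi,dt\ra<0$. It suffices to take $\kappa$ large.
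\end{proof}

Write $\Omega_\tau:=\Omega\cap\{t=\tau\}$. For $C^1$ metrics as in the lemma for which $\partial\mc M$ is null, the usual energy current gives
\begin{equation}\label{energy}
\int_{\Omega_\tau}|v|^2+|\partial v|^2\le C\|v\|^2_{H^1(\Omega\cap\partial\mc M)}+C\int_{\Omega\cap\{t\le\tau\}}|v|^2+|\partial v|^2+|g^{\alpha\beta}\partial_\alpha\partial_\beta v|^2 .
\end{equation}
Indeed, the flux through $\{\psi=\varepsilon\}$ has a favourable sign, and the flux through a null face contains only tangential derivatives. The constant depends on the $C^1$ norm of $g$ but not on $\varepsilon$.

We also need a Sobolev inequality which is uniform in $\varepsilon$. If $|v|\le M$ on $\partial\mc M$, then $(|v|-M)_+$ extends by zero from $\Omega_\tau$ to $\{x+|z|^2\le\varepsilon e^{-\kappa\tau}\}$. This is a half-space in the coordinates $(x+|z|^2,z)$. Hence
\begin{equation}\label{sobolev}
\|(|v|-M)_+\|_{L^{q'}(\Omega_\tau)}\le C|\Omega_\tau|^{\frac1m-\frac1q+\frac1{q'}}\|\partial v\|_{L^q(\Omega_\tau)},\qquad0\le\tfrac1q-\tfrac1{q'}<\tfrac1m .
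\end{equation}

\begin{prop}\label{prop_reduced}
For small $\varepsilon$, equation \eqref{wave} has a solution $h\in C^r\cap H^{2r}$ on $\Omega^\circ:=\mc M\cap\{\psi<\varepsilon,\,t<t_1\}$ with $h=\partial h=0$ on $\partial\mc M$. If $E[\mathring g]\in\mc O^\infty$, the solution is smooth.
\end{prop}
\begin{proof}
\emph{Step 1: uniform estimate.} By Lemma \ref{lema_jets}, on a fixed neighbourhood of $\sigma$ in $\partial\mc M$ we have $|\partial^\alpha h^0|\le M$ for $|\alpha|\le2r-1$ and all $\delta$. Let $h$ be a smooth solution of the $\delta$-problem on $\Omega\cap\{t\le\tau\}$, with $h-h^0$ flat on $\partial\mc M$, and suppose
\begin{equation}\label{boot}
|\partial^\alpha h|\le M+1\quad\text{for }|\alpha|\le r .
\end{equation}
The past integral curves of a fixed $\mathring g$-timelike vector field stay in $\Omega$ until they reach $\partial\mc M$, after a time $O(x)$. Integrating twice along them gives $|h|\le Cx^2$. For small $\varepsilon$, Lemma \ref{lema_lens} therefore applies to $g$ with a fixed $A$.

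Put $\mc E_s(\tau):=\sum_{|\alpha|\le s}\|\partial^\alpha h\|^2_{L^2(\Omega_\tau)}$. Differentiate \eqref{wave} at most $s-1$ times. Apart from the principal term, we get derivatives of $f$ and products $\partial^{a_1}h\cdots\partial^{a_l}h$ with
\begin{equation}\label{products}
s\ge a_1\ge a_2\ge\dots\ge a_l\ge1,\qquad\sum(a_i-1)\le s-1 .
\end{equation}
The products may be empty, and their coefficients are controlled by the $W^{s-1,\infty}$ norm of $J$. For $s=2r$ the coefficients and the derivatives of $f$ are uniformly bounded, because $N\ge2r-1$. Moreover $a_2\le r$, so all factors but the first are bounded by \eqref{boot}. Lemma \ref{lema_jets}, \eqref{energy} and Gronwall's inequality give
\[
\mc E_{2r}\le C,\qquad\text{with $C$ independent of $\varepsilon$, $\delta$ and $\tau$.}
\]
Since $r>m/2$, applying \eqref{sobolev} $r-1$ times gives some $q>m$ with
\begin{equation}\label{Lq}
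\|\partial^\alpha h\|_{L^q(\Omega_\tau)}\le C\quad\text{for }|\alpha|\le r+1 .
\end{equation}
One more application gives $|\partial^\alpha h|\le M+C|\Omega_\tau|^{1/m-1/q}$ for $|\alpha|\le r$. We fix $\varepsilon$, independently of $\delta$, so that this is at most $M+\frac12$.

\emph{Step 2: higher derivatives.} Let $s>2r$ and suppose $\mc E_{s-1}$ is bounded. The constants may now depend on $\delta$, through higher norms of $J$, $f$ and the boundary jets. By \eqref{sobolev}, derivatives of order at most $s-r-1$ are bounded, and those of order $s-r$ are bounded by $C(1+\mc E_s^{1/2})$. In \eqref{products} we have $a_2\le s-r$, with equality only when $s=2r+1$, $a_1=a_2=r+1$ and all other $a_i=1$. In every case the product has $L^2$ norm at most $C(1+\mc E_s^{1/2})$. So $\mc E_s$ is bounded, and by induction so are all derivatives of $h$.

\emph{Step 3: solution of the $\delta$-problem.} We use Rendall's reduction. Extend $h^0$ and the coefficients smoothly beyond $\mc M$ in the chart. The error of $h^0$ in the equation is flat on $\partial\mc M$, so the part of it outside $\mc M$, extended by zero, is smooth. Add this part to the source, so that $h^0$ becomes an exact solution outside $\mc M$.

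Let $\tau_*\le t_1$ be the supremum of the times for which a solution as in Step 1 exists. For early times the domain is empty. These solutions are unique by \eqref{energy}, and by Steps 1 and 2 they extend smoothly to $t=\tau_*$, with \eqref{boot} improved. Set $h=h^0$ outside $\mc M$, and extend the Cauchy data at $t=\tau_*$ smoothly across $\{\psi=\varepsilon\}$. Local existence for quasilinear wave equations \cite{Ringstrom} continues $h$ for a short time. Near $\Omega\cap\partial\mc M$, past directed causal curves cannot leave $\{\psi\le\varepsilon\}\setminus\mc M$, so $h$ remains equal to $h^0$ there by finite speed of propagation. Thus $h-h^0$ remains flat on $\partial\mc M$, and $\tau_*=t_1$.

\emph{Step 4: the limit.} By \eqref{Lq}, the integral of $|\partial^{r+1}h|$ over the part of $\Omega$ in a ball of radius $R$ is $O(R^{m+1-m/q})$. Morrey's lemma bounds $h$ in $C^{r,1-m/q}$ on compact subsets of $\Omega^\circ$, uniformly in $\delta$. A subsequence converges in $C^r$, and weakly in $H^{2r}$, to the required solution. If $E[\mathring g]\in\mc O^\infty$, then $k,w,f\in\mc O^\infty$ and Lemma \ref{lema_jets} holds for every $r$. The bounds of Step 2 are then uniform in $\delta$, and the limit is smooth.
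\end{proof}

\begin{teo}\label{teo_exist}
Consider multiple null data of dimension $m\ge2$ satisfying the constraints.
\begin{enumerate}
\item If $m\le3$, they have a development of class $C^2\cap H^4$.
\item If they are regular of order $4r-5$, for an integer $r\ge2$ with $r>m/2$, they have a development of class $C^r\cap H^{2r}$.
\item They have a smooth development if and only if they are regular of infinite order. This is always the case when there are no corners.
\end{enumerate}
\end{teo}
\begin{proof}
We first prove 2. Let $g=g_0+h$ be given by Proposition \ref{prop_reduced}. It induces the data, since $h=\partial h=0$ on $\partial\mc M$. For the same reason, and because $w=0$ there, the one-form $W\in C^1\cap H^3$ of \eqref{reduced} vanishes on $\partial\mc M$. The Bianchi identity gives $\Box W_\nu+\ric_\nu{}^\mu W_\mu=0$. As $g\in C^2$, this implies $|g^{\alpha\beta}\partial_\alpha\partial_\beta W|\le C(|W|+|\partial W|)$. By \eqref{energy} and Gronwall's inequality $W=0$, so $E[g]=0$ on $\Omega^\circ$.

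Suppose a boundary point $p'$ lies in the domains of two such local solutions. Since $t$ and $\psi$ do not increase towards the past, both domains contain a generator segment from an edge to $p'$. Hence they contain a small set $\Omega'$ as in Lemma \ref{lema_lens}. On $\Omega'$ the difference $v$ of the solutions satisfies $|g^{\alpha\beta}\partial_\alpha\partial_\beta v|\le C(|v|+|\partial v|)$, so $v=0$ by \eqref{energy}. The local solutions thus define a section over $\partial\mc M$ of the sheaf of Einstein metrics of the stated class. A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood \cite[II.3.3]{Godement}. This neighbourhood is the development.

Statement 1 is the case $r=2$, by Proposition \ref{prop_three}. In 3, sufficiency follows from the smooth case of Proposition \ref{prop_reduced}. Necessity holds because a smooth development is an ambient spacetime with $E=0$. Data without corners are regular of infinite order by Theorem \ref{teo_complete}.
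\end{proof}

\section{Isometry between Multiple Null Data}\label{sec_unique}

The following definition extends \cite[Def.~5.4]{MS2}.

\begin{defi}
Two MND are \textbf{isometric} if there is a homeomorphism $\phi:\partial\mc N\to\partial\wh{\mc N}$, restricting to diffeomorphisms between faces, such that $\phi^\star\wh{\mc D}_i$ is a gauge transform of $\mc D_i$, with parameters $(z_i,\zeta_i)$, and $\phi^\star\wh\mu_{ij}=z_i^{-1}z_j^{-1}\mu_{ij}$.
\end{defi}

By Section \ref{sec_prelim}, the gauge parameters define a bundle isometry $\iota:V\to\wh V$ over $\phi$, which extends $\phi_\star$ and preserves $D$. The condition on $\mu_{ij}$ makes it well defined on the edges. We call $(\phi,\iota)$ an isometry of the data.

\begin{teo}\label{teo_unique}
Let $(\mc M,g)$ and $(\wh{\mc M},\wh g)$ be $C^2$ developments, with the same $\Lambda$, of multiple null data of dimension $m\ge2$ related by an isometry $(\phi,\iota)$. There are neighbourhoods $\mc U$ of $\partial\mc M$ and $\wh{\mc U}$ of $\partial\wh{\mc M}$ and a $C^3$ diffeomorphism $\varphi:\mc U\to\wh{\mc U}$ with $\varphi^\star\wh g=g$, such that $\varphi=\phi$ and $d\varphi=\iota$ on $\partial\mc M$. The germ of $\varphi$ along $\partial\mc M$ is unique.
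\end{teo}
\begin{proof}
\emph{Step 1: the comparison map.} Choose a smooth future timelike vector field $T$ near $\partial\mc M$. Its integral curves from $\partial\mc M$ foliate a neighbourhood of the boundary. For such a curve $c(s)$, define a curve $\wh c(s)$ starting at $\phi(c(0))$ by
\[
\wh c\,'(s)=\iota_s\,c'(s),\qquad\iota_s:=\wh P_s\circ\iota\circ P_s^{-1},
\]
where $P_s,\wh P_s$ are the parallel transports along the two curves. This is an ordinary differential equation on the frame bundle of $\wh{\mc M}$, with $C^1$ coefficients. The curve $\wh c$ is future timelike, so it enters $\wh{\mc M}$. Setting $\varphi(c(s)):=\wh c(s)$ defines a map $\varphi$ near $\partial\mc M$, covered by a bundle isometry which we still call $\iota$. Both are continuous, and they are $C^1$ on the closed region swept out by each face. Hence they are locally Lipschitz. Any isometry with the required boundary values satisfies the same differential equation, which proves uniqueness.

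\emph{Step 2: equations for the difference.} Work on a small set $\Omega$ given by Lemma \ref{lema_lens} for $g$. Choose a $C^2$ orthonormal frame $e_\mu$ with $e_0$ a positive multiple of $T$. Let $\theta^\mu,\omega_{\mu\nu}$ be its coframe and connection forms. Let $\wh\theta^\mu,\wh\omega_{\mu\nu}$ be the pullbacks of the canonical and connection forms of $\wh g$ by the Lipschitz map $(\varphi,\iota e_\mu)$ into the frame bundle. They are bounded and satisfy Cartan's structure equations as distributions. Put
\[
a:=\wh\theta-\theta,\qquad b:=\wh\omega-\omega .
\]
By construction $a(T)=b(T)=0$. The pullbacks of $a$ and $b$ to the faces vanish, because $\iota$ extends $\phi_\star$ and preserves $D$. So we can extend $a,b$ by zero outside $\mc M$ without creating boundary terms in $da,db$.

Write $\simeq$ for equality up to $O(|a|+|b|)$. Both curvatures are bounded, so subtracting the structure equations gives
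\[
da\simeq0,\qquad F_{\alpha\beta\mu\nu}:=db_{\mu\nu}(e_\alpha,e_\beta)\simeq\wh R_{\mu\nu\alpha\beta}-R_{\mu\nu\alpha\beta},
\]
with $\wh R$ evaluated on the frame $\iota e_\mu$. The last difference has the symmetries of a Riemann tensor, and it is trace free because both metrics are Einstein with the same constant.

Let capital indices run from $1$ to $m$, summed when repeated. Define
\[
K_{IJ}:=b_{0J}(e_I),\quad G_{IJL}:=b_{JL}(e_I),\quad v_I:=G_{JJI},\quad A_{IJ}:=K_{IJ}-K_{JI}.
\]
The relations $F_{0IJL}\simeq F_{JL0I}$ and $F_{0I0J}\simeq F_{LJLI}$ read
\begin{equation}\label{evol}
e_0G_{IJL}\simeq e_JK_{LI}-e_LK_{JI},\qquad e_0K_{IJ}\simeq e_LG_{JLI}-e_Jv_I .
\end{equation}
Furthermore $da(e_0,\cdot)$, $F_{0JJI}$, $F_{0I0I}$, $F_{0I0J}-F_{0J0I}$, $F_{JI0J}$ and $F_{LILI}$ are all $\simeq0$. In that order, these relations give
\begin{equation}\label{cons}
e_0a\simeq0,\quad e_0v\simeq0,\quad e_0\tr K\simeq0,\quad e_0A\simeq0,\quad e_JK_{IJ}\simeq e_I\tr K,\quad e_Iv_I\simeq0 .
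\end{equation}

\emph{Step 3: a causal energy current.} Set
\begin{align*}
\en&:=\tfrac12|K|^2+\tfrac14|G|^2+2\big(|v|^2+(\tr K)^2+|A|^2\big)+|a|^2,\\
S_L&:=K_{IJ}G_{JLI}-K_{IL}v_I+(\tr K)v_L .
\end{align*}
The density $\en$ is comparable to $|a|^2+|b|^2$. By \eqref{evol} and \eqref{cons}, up to $O(\en)$,
\[
e_0\en=e_L(K_{IJ}G_{JLI})-K_{IJ}e_Jv_I,\qquad K_{IJ}e_Jv_I=e_J(K_{IJ}v_I)-e_I\big((\tr K)v_I\big).
\]
Therefore $Z:=\en\,e_0-S_Le_L$ satisfies
\begin{equation}\label{div}
|\dv Z|\le C\en .
\end{equation}
This holds at our regularity. Indeed, for smooth forms annihilating $T$, the computation expresses $\dv Z$ as a bilinear form, with continuous coefficients, in $(a,b)$ and $(a,b,da,\Pi F)$. Here $\Pi$ is a linear map vanishing on trace-free Riemann tensors. Mollify $a,b$ in coordinates in which $T$ is constant. This preserves $a(T)=b(T)=0$ and commutes with $d$, so the identity passes to the limit in distributions.

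The vector $Z$ is future causal. By rotation invariance it suffices to show $|S_1|\le\en$. Since $G_{JLI}$ is antisymmetric in $L,I$ and $K_{I1}=K_{1I}+A_{I1}$,
\[
|K_{IJ}G_{J1I}|\le\tfrac12\sum_{I\ne1,\,J}K_{IJ}^2+\tfrac14|G|^2,\qquad
|K_{I1}v_I|\le\tfrac12\sum_IK_{1I}^2+|v|^2+\tfrac12|A|^2 .
\]
Adding $|(\tr K)v_1|\le\frac12(\tr K)^2+\frac12|v|^2$ proves the claim. In particular $Z(\psi)\ge0$ and $Z(t)\ge c\,\en$ on $\Omega$, with $c>0$.

\emph{Step 4: conclusion.} Test \eqref{div} with $\varpi:=e^{-\nu t}(\varepsilon-\psi)_+(t_1-t)_+$. We obtain
\[
c\nu\int\varpi\,\en\le-\int Z(\varpi)\le C\int\varpi\,\en .
\]
For large $\nu$ this forces $a=b=0$ on $\Omega^\circ$. Now $a=0$ means $d\varphi=\iota$, so $\varphi$ is a $C^1$ local isometry. Next, $b=0$ gives $\partial^2\varphi=\Gamma\,\partial\varphi-\wh\Gamma(\varphi)\,\partial\varphi\,\partial\varphi$, so $\varphi\in C^3$. The sets $\Omega^\circ$ cover $\partial\mc M$. Finally, $\varphi$ maps interior points to interior points and $\partial\mc M$ homeomorphically onto $\partial\wh{\mc M}$. It is therefore a diffeomorphism between suitable neighbourhoods of the boundaries.
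\end{proof}

\begin{rmk}
For double null data, Theorems \ref{teo_exist} and \ref{teo_unique} give Theorems 4.17 and 5.5 of \cite{MS2} without restricting the data to a neighbourhood of the edge. They also show that every $C^2$ development of double null data is isometric, near the data, to a smooth one.
\end{rmk}

\section{Loss of regularity at a corner}\label{sec_sharp}

The finite regularity in Theorem \ref{teo_exist} cannot be removed by a better choice of gauge.

\begin{teo}\label{teo_sharp}
There are multiple null data with three faces and $m=3$, satisfying the constraints with $\Lambda=0$, which have no development of class $H^5$ and none of class $C^4$.
\end{teo}
\begin{proof}
Let $\mc N=\{x_i\ge0,\ x_1+x_2+x_3<\epsilon\}\times\real$, with last coordinate $y$. Let $\eta$ be the Minkowski metric with
\[
\eta^{-1}=-\sum_{i\ne j}\partial_i\otimes\partial_j+\partial_y\otimes\partial_y .
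\]
All the data below are invariant under translations and reflections of $y$. By Lemma \ref{lema_formal} there is a smooth metric $\check g=\eta+O(|x|^5)$ near $\{x=0\}$ for which the faces are null and
\begin{equation}\label{example}
\ric[\check g]=\rho\,\Theta+(\text{flat on }\mc C),\qquad\Theta\text{ smooth},\quad\Theta(0)=dy^2-\tfrac12\eta .
\end{equation}
On the plane $\{x_3=0\}$ choose coordinates $(s,z,y)$ with $\partial_s=-\nabla x_3$ and with $x_1=s+z$, $x_2=s-z$ up to $O(|x|^6)$. The generators with $z>0$ start on $\mc S_{23}$, and those with $z<0$ start on $\mc S_{13}$.

\emph{Step 1: exact data.} The data induced by $\check g$ with riggings $-\partial_i$ satisfy the constraints up to errors flat on $\mc C$. We remove the errors by the usual hierarchy of null structure equations (see \cite{MM} for their form in this formalism). Keep $\bm\ell$, $\ell^{(2)}$ and $\bY(n,n)$, and replace $\bg$ by $e^{2\upsilon}\bg$. Then $\mc R(n,n)=0$ is a second order ordinary differential equation for $\upsilon$ along the generators. For $X,X'\in\ker\bm\ell$, the equations $\mc R(n,X)=0$ and $\mc R(X,X')=0$ are in turn linear transport equations for $\bY(n,X)$ and $\bY(X,X')$. We solve them with $\upsilon=n(\upsilon)=0$ and $\bY$ unchanged on the edges.

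On $\mc H_3$, each of the two edges, prolonged across the corner, gives a smooth solution near the origin of the plane. Both solutions have the same Taylor series at the origin as the original data. Their $z$-derivatives along $\{z=0\}$ solve the same equations, so they agree to infinite order there. The new data are thus smooth on $\mc H_3$, and likewise on the other faces.

The metric and the connection of $V$ are unchanged at the points of the edges, and now $\mc R_i=0$. So the new data are MND, and \eqref{torsion} holds for the original $\vartheta$. The values \eqref{jets} differ from those of $\check g$ by terms flat on $\mc C$. By Lemma \ref{lema_ext}, the new data have an ambient metric $\mathring g$ with $\mathring g-\check g$ flat on $\mc C$. It still satisfies \eqref{example}.

\emph{Step 2: a kink in the third transverse derivative.} Apply Section \ref{sec_exist} to $\mathring g$, with $r=2$, and let $g=g_0+h$ be the resulting development. By the last assertion of Proposition \ref{prop_adapted}, $g_0$ and $w$ are smooth, and $f=\rho\,\Theta'$ with $\Theta'$ smooth and $\Theta'(0)=\Theta(0)$. Near any generator with $z\ne0$, the cutoff $1-\chi(\dd/\delta)$ equals $1$ for small $\delta$. Hence the traces $u_2,u_3$ of $h$ on $\mc H_3$ solve \eqref{transport} without cutoff. For $\pm z>0$ they are the restrictions of smooth solutions $u_j^\pm$, where $u_j^+$ vanishes on $\{x_2=0\}$ and $u_j^-$ on $\{x_1=0\}$.

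We have $G_2=-x_1x_2\Theta'$ and $\int_{-z}^z(s^2-z^2)\,ds=-\frac43z^3$. It follows that $u_2^\pm=O(|x|^3)$ and
\[
u_2^+-u_2^-=z^3U,\qquad U\text{ smooth},\quad U(0)=-\tfrac43\Theta(0).
\]
In particular $u_2\in C^{2,1}$. The source $G_3$ vanishes at the origin, so $u_3^\pm=O(|x|^2)$. Subtracting the two equations for $u_3^\pm$ gives
\[
(\partial_s-B_3)(u_3^+-u_3^-)=3g^{zz}zU+O(z^2),\qquad g^{zz}(0)=\tfrac12 .
\]
Thus on $\{z=0\}$ we have $u_3^+=u_3^-$ and $\partial_z(u_3^+-u_3^-)=-2s\,\Theta(0)+O(s^2)$. Since $\Theta_{yy}(0)=\frac12$, the derivative $\partial_z(u_3)_{yy}$ jumps across $\{z=0\}$ for small $s>0$. So $(u_3)_{yy}$ is neither $C^1$ nor $H^{3/2}$.

\emph{Step 3: the kink is geometric.} Because $g_0$ is smooth and $u_0=u_1=0$, the trace of $\nabla_3R_{3y3y}$ on $\mc H_3$ is $-\frac12(u_3)_{yy}$ plus a smooth function of the point, $u_2$ and $\partial u_2$. The latter term is $C^{1,1}$. Hence $\nabla R[g]$ is not $C^1$, and by the trace theorem it is not $H^2$.

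Suppose the data had a development $\wh g$ of class $C^4$ or $H^5$. Then $\wh\nabla R[\wh g]$ would be $C^1$ or $H^2$, respectively. By Theorem \ref{teo_unique}, $\nabla R[g]$ is its pullback by a $C^3$ diffeomorphism near the boundary, and so has the same regularity. This is a contradiction.
\end{proof}

\section{Conclusions}

Multiple null data extend the detached formulation of \cite{MS1,MS2} to piecewise null hypersurfaces with any number of faces. In four dimensions, smooth data satisfying the constraints determine a classical solution of the Einstein equations near the whole initial hypersurface, unique up to isometry among all $C^2$ metrics. Unlike an edge, a corner can make this solution non-smooth, and $H^4$ is the best integer Sobolev regularity that holds in general.

Some questions remain. For $m\ge4$ we do not know whether the corner condition in Theorem \ref{teo_exist} is needed for the existence of a $C^2$ development. As in \cite{MS2}, we have taken all the data, including $\bY$, to be smooth on each face. Together with the constraints, this restricts the Taylor expansion of the free data at a corner, and unrestricted free data would call for a rougher class of solutions. We have also not discussed maximal developments.

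\appendix
\section{A formal solution at a triple corner}\label{app}

We use the notation of Section \ref{sec_sharp}. All tensors are invariant under translations and reflections of $y$, so they have no mixed $iy$ components.

\begin{lema}\label{lema_formal}
There is a smooth metric $\check g=\eta+O(|x|^5)$ near $\{x=0\}$ which satisfies $\check g^{ii}=0$ for $i=1,2,3$ and \eqref{example}.
\end{lema}
\begin{proof}
We first solve a linear problem. Let $S^{\mu\nu}$ be a symmetric, divergence-free tensor with homogeneous polynomial components. We claim that it is the linearized Einstein tensor at $\eta$ of a homogeneous polynomial perturbation $k$ with $k^{ii}=0$.

The operator $\Box$ is surjective on polynomials in $x_1,x_2,x_3$, and each $\partial_i$ is surjective on its kernel. Both facts follow by duality, since the polynomial ring and its quotient by the irreducible symbol of $\Box$ are integral domains. Solve $\Box\ol k=-2S$. The divergence of $\ol k$ lies in the kernel of $\Box$, so it can be removed by adding elements of that kernel to the components $\ol k^{ii}$. Then the linearized Einstein tensor is $-\frac12\Box\ol k=S$. Finally, adding $\mc L_X\eta$ leaves it unchanged and changes $k^{ii}$ by $2\eta^{i\mu}\partial_\mu X^i$, which can be prescribed. This proves the claim.

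Let $\mc I$ be the space of diagonal polynomial tensors $T^{\mu\nu}$ with $T^{yy}$ divisible by $\rho$ and $T^{ii}$ divisible by $x_i\rho$. For any formal metric, the divergence of an element of $\mc I$ is divisible by $\rho$. Conversely, a polynomial vector $P^i$ divisible by $\rho$ is the flat divergence of the element of $\mc I$ given by $T^{ii}=\int_0^{x_i}P^i\,dx_i$, $T^{yy}=0$.

We construct $g^{-1}=\eta^{-1}-k_5-k_6-\cdots$, with $k_N$ homogeneous of degree $N$ and $k_N^{ii}=0$, so that every homogeneous part of the Einstein tensor $G^{\mu\nu}$ lies in $\mc I$. Choose $k_5$ by the claim, with $S=\rho\,\partial_y\otimes\partial_y$. Suppose that, for some $N\ge4$,
\[
G=T+G_N+O(|x|^{N+1}),
\]
with $T\in\mc I$ of degree less than $N$ and $G_N$ homogeneous of degree $N$. The part of degree $N-1$ of the Bianchi identity shows that $\partial_\mu G_N^{\mu\nu}$ is divisible by $\rho$. So there is a homogeneous $T_N\in\mc I$ such that $T_N-G_N$ is divergence free. Choosing $k_{N+2}$ by the claim, with $S=T_N-G_N$, replaces $G_N$ by $T_N$ and completes the induction.

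The resulting formal Ricci tensor is divisible by $\rho$, and its leading term is $\rho\,(dy^2-\frac12\eta)$. Borel's lemma, applied to the non-zero components of $g^{-1}$ and to $\ric/\rho$, gives $\check g$ and $\Theta$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{CCW} A. Cabet, P. T. Chruściel and R. Tagne Wafo, On the characteristic initial value problem for nonlinear symmetric hyperbolic systems, including Einstein equations, Dissertationes Math. 515 (2016); arXiv:1406.3009.
\bibitem{CE} J. Cheeger and D. G. Ebin, \emph{Comparison Theorems in Riemannian Geometry}, North-Holland, 1975.
\bibitem{CCM} Y. Choquet-Bruhat, P. T. Chruściel and J. M. Martín-García, The Cauchy problem on a characteristic cone for the Einstein equations in arbitrary dimensions, Ann. Henri Poincaré 12 (2011); arXiv:1006.4467.
\bibitem{CTG} P. T. Chruściel, R. Tagne Wafo and F. Gray, The ``neighborhood theorem'' for the general relativistic characteristic Cauchy problem in higher dimensions, arXiv:2305.07306.
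\bibitem{FS} G. Fournodavlos and J. Smulevici, The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary, Commun. Math. Phys. 385 (2021); arXiv:2006.01498.
\bibitem{Friedrich} H. Friedrich, On the hyperbolicity of Einstein's and other gauge field equations, Commun. Math. Phys. 100 (1985), 525--543.
\bibitem{GR} M. Gadioux and H. S. Reall, Creases, corners and caustics: properties of non-smooth structures on black hole horizons, Phys. Rev. D 108 (2023); arXiv:2303.15512.
\bibitem{Godement} R. Godement, \emph{Topologie algébrique et théorie des faisceaux}, Hermann, 1958.
\bibitem{Hormander} L. Hörmander, A remark on the characteristic Cauchy problem, J. Funct. Anal. 93 (1990), 270--277.
\bibitem{Luk} J. Luk, On the local existence for the characteristic initial value problem in general relativity, Int. Math. Res. Not. (2012), 4625--4678.
\bibitem{MM} M. Manzano and M. Mars, The constraint tensor for null hypersurfaces, J. Geom. Phys. 208 (2025).
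\bibitem{Mars} M. Mars, Constraint equations for general hypersurfaces and applications to shells, Gen. Relativ. Gravit. 45 (2013), 2175--2221.
\bibitem{MS1} M. Mars and G. Sánchez-Pérez, Double null data and the characteristic problem in general relativity, J. Phys. A 56 (2023); arXiv:2205.15267.
\bibitem{MS2} M. Mars and G. Sánchez-Pérez, Covariant definition of double null data and geometric uniqueness of the characteristic initial value problem, J. Phys. A 56 (2023); arXiv:2301.02722.
\bibitem{MzHS} H. Müller zum Hagen and H.-J. Seifert, On characteristic initial-value and mixed problems, Gen. Relativ. Gravit. 8 (1977), 259--301.
\bibitem{Rendall} A. D. Rendall, Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations, Proc. R. Soc. Lond. A 427 (1990), 221--239.
\bibitem{Ringstrom} H. Ringström, \emph{The Cauchy Problem in General Relativity}, European Mathematical Society, 2009.
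\bibitem{RSR} I. Rodnianski and Y. Shlapentokh-Rothman, The asymptotically self-similar regime for the Einstein vacuum equations, Geom. Funct. Anal. 28 (2018), 755--878.
\bibitem{thesis} G. Sánchez-Pérez, \emph{Abstract null hypersurfaces and characteristic initial value problems in General Relativity}, PhD thesis, Universidad de Salamanca, 2026; arXiv:2604.19668.
\bibitem{Wu} S. Wu, Picard iteration for the characteristic initial value problem in Einstein equations, arXiv:2609.08421.
\end{thebibliography}

\end{document}
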